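\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{What is the exact envelope of a birth and death process\\ coming down from infinity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure small time envelope of every birth and death process which comes down from infinity and becomes extinct, with no further assumption on the rates. A series test decides whether any given monotone curve is crossed at arbitrarily small times, and a law of the iterated logarithm holds in complete generality. As an application, we find the exact almost sure error in both parts of the law of large numbers $X(t)\sim v(t)$ of Bansaye, M\'el\'eard and Richard. For regularly varying death rates it is of order $\sqrt{v\log\log v}$. In the fast regime the upper and lower errors have different orders. The constants are explicit in both cases.
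\end{abstract}

\section{Introduction}

This paper determines how far a birth and death process started from infinity strays from its speed of coming down, almost surely and for arbitrary rates. We work with the first and last passage times at large levels. The main structural fact we use is that the first passage times have log-concave laws.

Let $(X(t),t\ge0)$ jump from $n\geq1$ to $n+1$ at rate $\lambda_n\ge0$ and to $n-1$ at rate $\mu_n>0$, the state $0$ being absorbing. Our only standing assumption is
\begin{equation}\label{H}
\text{$X$ is a.s.\ absorbed from every state, and}\quad \sum_{n\ge0}m_n<\infty,\quad\text{where } m_n:=\sum_{i>n}\frac{\lambda_{n+1}\cdots\lambda_{i-1}}{\mu_{n+1}\cdots\mu_i}.
\end{equation}
Here $m_n$ is the mean passage time from $n+1$ to $n$, and the convergence of the series is the usual criterion for coming down from infinity \cite{BMR16}. We write $\p=\p_\infty$ for the law of the process started from infinity and $T_n$ for the hitting time of $n$. The speed $v$ is defined by
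$$t_n:=\E(T_n)=\sum_{k\ge n}m_k,\qquad v(t):=\inf\{n\ge0:\ t_n\le t\}.$$

Bansaye, M\'el\'eard and Richard \cite{BMR13} work under the stronger assumptions
\begin{equation}\label{A}
\frac{\lambda_n}{\mu_n}\longrightarrow l<1,\qquad \sup_{n,k\ge1}\frac{\mu_n}{\mu_{n+k}}<\infty,\qquad\sum_{n\geq1}\frac1{\mu_n}<\infty.
\end{equation}
Their main result \cite[Thm 4.1]{BMR13} is that $X(t)/v(t)\to1$ as $t\to0$. The convergence is almost sure if $l=0$ and $(\mu_n)$ varies regularly with index $\rho>1$. It holds in probability in the fast regime $m_n/t_n\to\alpha>0$. This extends a result of Aldous \cite{Aldous} on Kingman's coalescent. More general sufficient conditions appear in \cite{BMR16}. For pure death processes, Sagitov and France \cite{SF} weaken them further, obtain almost sure convergence in the fast regime, and prove large deviation estimates. Central limit theorems are given in \cite{BMR13,BMR16,SF,LT}, quantitative estimates for regularly varying rates in \cite{Bansaye}, and counterparts for continuous state spaces in \cite{BCMMS,FLZ}. To our knowledge, the exact almost sure size of $X(t)-v(t)$ is not determined in these works.

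We answer this question under \eqref{H} alone. Cut the trajectory into stages, at levels between which the standard deviation of $T_n$ is at least halved. Our first result (Theorem \ref{test}) states that, for any non-increasing function $f$,
$$\p\big(X(t)>f(t)\text{ at arbitrarily small times}\big)=0\text{ or }1$$
according as the probabilities of exceeding $f$ during the successive stages are summable or not. The same holds for $X(t)<f(t)$. The law of large numbers concerns the curves $f=(1\pm\eps)v$, while the test applies at every accuracy. Up to logarithmic factors, its terms can be replaced by one-dimensional probabilities (Theorem \ref{onedim}).

To describe the envelope itself, we measure the distance from a point $(t,n)$ to the graph of $v$ by
$$I^-(t,n):=-\log\p\Big(\inf_{s\le t}X(s)\le n\Big),\qquad I^+(t,n):=-\log\p\Big(\sup_{s\ge t}X(s)\ge n\Big).$$
Both are at most $1$ when $n=v(t)$, and both are computed from laws with explicit Laplace transforms. We introduce two counting functions $K^-$ and $K^+$, explicit in the rates, and prove (Theorem \ref{LIL}) that for \emph{every} process satisfying \eqref{H},
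$$\limsup_{t\to0}\frac{I^-(t,X(t))}{\log K^-(X(t))}=\limsup_{t\to0}\frac{I^+(t,X(t))}{\log K^+(X(t))}=1\qquad\text{a.s.}$$

This gives the optimal rate in both parts of \cite[Thm 4.1]{BMR13}. Assume \eqref{A}. If $(\mu_n)$ varies regularly, now with any index $\rho\ge1$ and any $l<1$, then a.s.
\begin{equation}\label{RV}
\limsup_{t\to0}\frac{\pm\,(X(t)-v(t))}{\sqrt{v(t)\log\log v(t)}}=\sqrt{\frac{2(1+l)}{(1-l)(2\rho-1)}}.
\end{equation}
In the fast regime, with $\beta=-\log(1-\alpha)$, we have a.s.
$$\liminf_{t\to0}\frac{X(t)-v(t)}{\sqrt{\log v(t)}}=-\sqrt{\frac2\beta},\qquad \limsup_{t\to0}\frac{X(t)-v(t)}{\log v(t)}=\frac1{\log(1/l)}.$$

Several ingredients are classical. The log-concavity of passage times comes from Karlin and McGregor \cite{KM} and Keilson \cite{Keilson}. The test has the shape of Wiener's criterion, and its proof ends with the second moment argument of Kochen and Stone \cite{KS}. Counting scales of the variance goes back to Hartman's work on Gaussian sums \cite{Hartman}, and geometric grids of exponential martingales to Darling and Robbins \cite{DR}. Passage times were used to find envelopes of self-similar processes by Chaumont and Pardo \cite{CP}. For pure death processes, \eqref{RV} is also within reach of the classical methods for tail sums, see Barbour \cite{Barbour}. The new points are the maximal inequality of Proposition \ref{maximal} and the decorrelation inequality \eqref{decor}. Their constants are universal, so that no limit law, scaling property or drift condition is needed.

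Section \ref{sec2} introduces the passage times and the functions $K^\pm$. Section \ref{sec3} contains the maximal inequality and Section \ref{sec4} the general theorems. They are applied to the two regimes of \cite{BMR13} in Section \ref{sec5}. Two technical lemmas and some examples are placed in the Appendix. We write $c,C$ for positive constants, and $x_n\asymp y_n$ when $cy_n\le x_n\le Cy_n$ for large $n$.

\section{The process starting from infinity}\label{sec2}

For each $n\ge0$, take an independent piece of trajectory which starts at $n+1$ and is stopped on hitting $n$. Its duration $\tau_n$ has mean $m_n$. Under $\p$, the process is the concatenation of these pieces by decreasing $n$, so that $T_n=\sum_{k\ge n}\tau_k$. After time $T_n$ it has the law $\p_n$ of the process started at $n$, and it is independent of the past. Almost surely, $X(t)\to\infty$ as $t\to0$ and $X$ is bounded on $[\delta,\infty)$ for each $\delta>0$.

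For $n\ge1$, let $L_n:=\sup\{t:X(t)=n\}$ be the last passage time at $n$. Then
$$I^-(t,n)=-\log\p(T_n\le t),\qquad I^+(t,n)=-\log\p(L_n>t).$$

\begin{prop}\label{lc}
For every $n\ge 0$, $T_n$ has a log-concave density.
\end{prop}

\begin{proof}
For $N>n$, the variable $\int_0^{T_n}\mathbf 1_{\{X(t)\le N\}}\,dt$ has the law of the passage time from $N$ to $n$ for the chain in which $\lambda_N$ is replaced by $0$. The passage time of a finite birth and death chain from its reflecting end to its other end is distributed as a sum of independent exponential variables \cite{KM,Keilson}. (If some birth rates vanish, cut the passage at the corresponding levels and apply this to each part.) These variables increase to $T_n$ as $N\to\infty$. The class formed by the point masses and the laws with a log-concave density is closed under convolution and weak limits \cite{Ibragimov}. Finally, $T_n$ is not constant, since it has an independent exponential summand.
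\end{proof}

The law of $L_n$ is therefore continuous as well, because $L_n-T_n$ is independent of $T_n$. Since $L_n\ge T_{n-1}$, Lemma \ref{logconc}(i) gives $I^\pm(t,v(t))\le1$.

Although we shall not need it, let us indicate how the two laws are computed. Let $Q_{k,n}$ be the restriction of the generator to $\{k+1,\dots,n-1\}$, and put $P_{k,n}(a)=\det(a-Q_{k,n})/\det(-Q_{k,n})$. Cramer's rule gives $\E_{n-1}(e^{-aT_k}\,|\,T_k<T_n)=1/P_{k,n}(a)$. Splitting the path at its last exit from $n$ before $T_k$, we get for $a\geq0$
$$\E(e^{-aT_k})=\lim_{n\to\infty}1/P_{k,n}(a),\qquad \E(e^{-aL_n})=P_{0,n}(a)\,\E(e^{-aT_0}).$$

Two quantities define the scales of the process. The first one is $\sigma_n^2:=\Var(T_n)=\sum_{k\ge n}\Var(\tau_k)$, which decreases strictly to $0$. It is expressed through the rates in \cite[Prop.~2.2]{BMR16}. The second one is the return probability
$$h(k,n):=\p_k(T_n<\infty)=\prod_{i=k}^{n-1}h(i,i+1),\qquad 1\le k\le n,$$
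which tends to $0$ as $n\to\infty$. Conditioning on the first jump gives
\begin{equation}\label{hrec}
h(n,n+1)=\frac{A_n}{1+A_n},\qquad\text{where } A_0=0,\quad A_n=\frac{\lambda_n}{\mu_n}(1+A_{n-1}).
\end{equation}

\begin{defi}
Let $n_1^-=n_1^+=1$ and
\begin{align*}
n^-_{j+1}&:=\min\{n>n_j^-:\ \sigma_n\le\sigma_{n_j^-}/2\},\\
n^+_{j+1}&:=\min\{n>n_j^+:\ \sigma_n\le\sigma_{n_j^+}/2\ \text{ and }\ h(n_j^+,n)\le1/2\}.
\end{align*}
The \emph{blocks} are the sets $B_j^\pm:=\{n:\ n_j^\pm\le n<n_{j+1}^\pm\}$, and $K^\pm(n):=j$ for $n\in B_j^\pm$.
\end{defi}

\noindent By induction $n_j^+\ge n_j^-$, so $K^+\le K^-$. The two functions are comparable under \eqref{A} (Lemma \ref{tech}), but not in general (Example \ref{excrit}).

\section{Behavior of $T_n$ and $L_n$ within a block}\label{sec3}

A block may contain any number of levels. The next result shows that, for events of probability $p$, it counts for at most a power of $\log(1/p)$ of them. We write $\chi(p):=1+\log(1/p)$, and agree that $p\chi(p)^a=0$ when $p=0$.

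\begin{prop}\label{maximal}
There is a universal constant $C$ such that, for all $j\ge1$, $p\in[0,1]$ and $b_n\in[0,\infty]$:
\begin{enumerate}[{\normalfont(i)}]
\item if $\p(T_n<b_n)\le p$ for all $n\in B_j^-$, then $\p(\exists n\in B_j^-:T_n<b_n)\le Cp\chi(p)^3$;
\item if $\p(L_n>b_n)\le p$ for all $n\in B_j^+$, then $\p(\exists n\in B_j^+:L_n>b_n)\le Cp\chi(p)^3$.
\end{enumerate}
\end{prop}

\noindent A late visit to a level is due either to a slow descent or to a return from below. The following lemma provides one bound for each cause.

\begin{lem}\label{two}
Let $A$ be a finite set of positive integers, and let $b_n\in[0,\infty)$ for $n\in A$.
\begin{enumerate}[{\normalfont(i)}]
\item Let $k\le\min A$ and $\theta\in\R$ satisfy $\E(e^{\theta T_k})<\infty$. Then
$$\p\big(\exists n\in A,\ \exists t\le T_k:\ X(t)=n,\ \theta t\ge\theta b_n\big)\le\max_{n\in A}\E\big(e^{\theta(T_n-b_n)}\big).$$
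\item If $h(\min A,\max A)\ge1/2$, then $\p(\exists n\in A:L_n>b_n)\le2\max_{n\in A}\p(L_n>b_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\Phi_n=\E(e^{\theta T_n})$, so that $\E_n(e^{\theta T_k})=\Phi_k/\Phi_n$ for $n\ge k$. Let $U$ be the first time $t$ such that $X(t)\in A$ and $\theta t\ge\theta b_{X(t)}$. By the strong Markov property,
$$\Phi_k\ge\E\big(\mathbf 1_{\{U\le T_k\}}e^{\theta U}\Phi_k/\Phi_{X(U)}\big)\ge\Phi_k\,\p(U\le T_k)\min_{n\in A}\big(e^{\theta b_n}/\Phi_n\big).$$

(ii) Let $n^*$ minimize $b_n$ over $A$, and let $U$ be the first time $t$ such that $X(t)\in A$ and $t\ge b_{X(t)}$. The event to be estimated is $\{U<\infty\}$. From any state of $A$, the process visits $n^*$ with probability at least $1/2$. Since $U\ge b_{n^*}$, we get $\p(L_{n^*}>b_{n^*})\ge\p(U<\infty)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
We may assume that $p=e^{-I}$ with $4\le I<\infty$. We may also discard the levels whose event has probability $0$, so that all the $b_n$ are finite. Let $\sigma$ be the value of $\sigma_n$ at the lowest level of the block. Let $\Theta$ be the set of integer powers of $1+1/I$ lying in $[1/(8\sigma),2e^I/\sigma]$. It has at most $CI^2$ elements.

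(i) In $B_j^-$ we have $\sigma/2<\sigma_n\le\sigma$. Lemma \ref{logconc}(iii), applied to $-T_n$, assigns to each level $n$ some $\theta\in\Theta$ such that $\E(e^{-\theta(T_n-b_n)})\le e^2Ip$. Let $A$ be the set of levels assigned to a given $\theta$. Lemma \ref{two}(i), with $-\theta$ and $k=\min A$, gives $\p(\exists n\in A:T_n<b_n)\le e^2Ip$. We conclude by summing over $\Theta$.

(ii) At the highest level of $B_j^+$, either $h(n_j^+,n)>1/2$ or $\sigma_n>\sigma/2$. In the first case, Lemma \ref{two}(ii) gives the bound $2p$. In the second case, $\sigma/2<\sigma_n\le\sigma$ throughout the block. As $\p(T_n>b_n)\le\p(L_n>b_n)\le p$, Lemma \ref{logconc}(iii) assigns to each level some $\theta\in\Theta$ such that $\E(e^{\theta(T_n-b_n)})\le e^2Ip$. Let $A$ be the set of levels assigned to a given $\theta$, let $k=\min A$, and split $A$ into
$$A'=\{n\in A:\ h(k,n)>p\}\qquad\text{and}\qquad A''=A\setminus A'.$$

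The set $A'$ is covered by at most $1+\log_2(1/p)$ sets of the form $\{n\in A:2^{-r-1}<h(k,n)\le2^{-r}\}$. Since $h$ is multiplicative, Lemma \ref{two}(ii) applies to each of them. If $L_n>b_n$ for some $n\in A''$, then either the event of Lemma \ref{two}(i) occurs, or $X$ reaches $\min A''$ after $T_k$. The latter has probability at most $p$. Altogether,
$$\p(\exists n\in A:L_n>b_n)\le2p\big(1+\log_2(1/p)\big)+e^2Ip+p\le CIp,$$
and we sum over $\Theta$ again.
\end{proof}

\section{Behavior of $X(t)$ at small times}\label{sec4}

\subsection{A necessary and sufficient test}

\begin{defi}
A set $\Gamma\subset(0,\infty)\times\{1,2,\dots\}$ is an \emph{upper region} if $(t,n)\in\Gamma$ implies $(s,n)\in\Gamma$ for all $s\ge t$. It is a \emph{lower region} if $(t,n)\in\Gamma$ implies $(s,n)\in\Gamma$ for all $0<s\le t$. We denote by $V_\Gamma$ the event that $(t,X(t))\in\Gamma$ for arbitrarily small $t>0$.
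\end{defi}

\noindent For a non-increasing function $f$, the set $\{n>f(t)\}$ is an upper region and $\{n<f(t)\}$ is a lower region.

\begin{thm}\label{test}
Assume \eqref{H}. Let $(n_j)_{j\ge1}$ be any sequence of levels such that $\sigma_{n_{j+1}}\le\sigma_{n_j}/2$, for instance $(n_j^-)$ or $(n_j^+)$. Let $\Gamma$ be an upper or a lower region, and put
$$D_j:=\big\{(t,X(t))\in\Gamma\text{ for some }t\in[T_{n_{j+1}},T_{n_j}]\big\}.$$
Then $\p(V_\Gamma)=0$ if $\sum_j\p(D_j)<\infty$, and $\p(V_\Gamma)=1$ if $\sum_j\p(D_j)=\infty$.
\end{thm}

\begin{proof}
Since $V_\Gamma=\limsup_j D_j$, the first assertion is the Borel--Cantelli lemma. Let $\mathcal G_j$ be the $\sigma$-field generated by the pieces of index at least $n_j$. As $D_j\in\mathcal G_j$, Kolmogorov's zero-one law applies to $V_\Gamma$. We put $q_j=\p(D_j)$ and assume $\sum_j q_j=\infty$. It is enough to show that $\p(V_\Gamma)>0$.

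Let $S_j=T_{n_j}$ for an upper region and $S_j=-T_{n_j}$ for a lower region, and let $s_j=\sigma_{n_j}$. If $q_j>0$, choose $x_j$ such that $\p(S_j>x_j)=q_j/2$ and put $D_j'=D_j\cap\{S_j\le x_j\}$. If $q_j=0$, put $D_j'=\emptyset$. Then $D'_j\in\mathcal G_j$ and $\p(D_j')\ge q_j/2$. We claim that for $i<j$ and $d=j-i$,
\begin{equation}\label{decor}
\p(D_i\cap D_j')\le4q_iq_j+2e^{-d}q_i+11(d+1)2^{-d}q_j.
\end{equation}

We may assume $q_j>0$. The path from $n_{i+1}$ to $n_i$ is independent of $\mathcal G_{i+1}$. Starting it later (resp.\ earlier) can only help it to meet an upper (resp.\ lower) region. Hence $\p(D_i\,|\,\mathcal G_{i+1})=H(S_{i+1})$ for some non-decreasing $H:\R\to[0,1]$. The increment $\Delta=S_{i+1}-S_j$ is independent of $\mathcal G_j$, so
$$\p(D_i\,|\,\mathcal G_j)=u(S_j),\qquad\text{where } u(x):=\E\big(H(x+\Delta)\big).$$
The function $u$ is non-decreasing, and thus $\p(D_i\cap D'_j)\le q_j\,u(x_j)$. We set $g=4ds_j$ and bound $u(x_j-g)$ and $u(x_j)-u(x_j-g)$ separately.

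First, Lemma \ref{logconc}(ii) gives
$$q_i=\E(u(S_j))\ge u(x_j-g)\,\p(S_j>x_j-g)\ge u(x_j-g)\min\big(1/4,\ e^dq_j/2\big).$$
Hence $u(x_j-g)\le4q_i+2e^{-d}q_i/q_j$.

Next, let $J$ be an interval of length $g$. If $\Delta\in J$ and $|S_j-\E S_j|\le2s_j$, then $S_{i+1}$ lies in a fixed interval of length $g+4s_j$. By independence, Chebyshev's inequality and Lemma \ref{logconc}(i),
$$\frac34\,\p(\Delta\in J)\le\frac{g+4s_j}{s_{i+1}}\le4(d+1)2^{1-d}.$$
For each $r\in(0,1)$, the event $\{H(x_j-g+\Delta)\le r<H(x_j+\Delta)\}$ confines $\Delta$ to such an interval. Integrating over $r$ gives $u(x_j)-u(x_j-g)\le11(d+1)2^{-d}$. This proves \eqref{decor}.

Now let $N=\sum_{j=j_0}^{j_1}\mathbf 1_{D_j'}$ and $\Sigma=\sum_{j=j_0}^{j_1}q_j$. We have $\E(N)\ge\Sigma/2$, and \eqref{decor} yields $\E(N^2)\le C\Sigma+4\Sigma^2$. By the Cauchy--Schwarz inequality, $\p(N>0)\ge\Sigma/(4C+16\Sigma)$. Letting $j_1\to\infty$ and then $j_0\to\infty$, we obtain $\p(V_\Gamma)\ge1/16$.
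\end{proof}

\subsection{Reduction to one-dimensional laws}

The section of $\Gamma$ at level $n$ is an interval, with endpoints $0$ and $b_n$ for a lower region, and $b_n$ and $\infty$ for an upper region. The event $V_\Gamma$ occurs exactly when $\Gamma$ is met at infinitely many levels. Up to a null set, it is therefore $\{T_n<b_n\text{ infinitely often}\}$ in the first case and $\{L_n>b_n\text{ infinitely often}\}$ in the second. We put respectively
$$p_j:=\max_{n\in B_j^-}\p(T_n<b_n)\qquad\text{or}\qquad p_j:=\max_{n\in B_j^+}\p(L_n>b_n).$$

\begin{thm}\label{onedim}
Assume \eqref{H}, and let $\Gamma$ be an upper or a lower region.
\begin{enumerate}[{\normalfont(i)}]
\item If $\sum_jp_j\chi(p_j)^3<\infty$, then $\p(V_\Gamma)=0$.
\item If $\sum_jp_j\chi(p_j)^{-2}=\infty$, then $\p(V_\Gamma)=1$. For a lower region, $\sum_jp_j=\infty$ is enough.
\end{enumerate}
\end{thm}

\noindent Unlike Theorem \ref{test}, this statement leaves a logarithmic gap, and we do not claim that the exponents are optimal. Some gap is unavoidable: Example \ref{exgap} shows that the sequence $(p_j)$ does not determine $\p(V_\Gamma)$.

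\begin{proof}
Point (i) follows from Proposition \ref{maximal} and the Borel--Cantelli lemma. For a lower region, we apply Theorem \ref{test} with $n_j=n_j^-$. Then $\p(D_j)\ge p_j$, which gives (ii).

For an upper region we take $n_j=n_j^+$. Let $n\in B_j^+$ and $1\le i\le j$. Every visit to $n$ takes place after $T_{n_{j+1}}$, and a visit after $T_{n_i}$ has probability at most $h(n_i,n)\le2^{i-j}$. Hence
$$p_j\le\sum_{k=i}^j\p(D_k)+2^{i-j}.$$
When $p_j>0$, put $r_j=\lceil\log_2(2/p_j)\rceil$ and choose $i=\max(1,j-r_j)$. This gives
$$\frac{p_j}2\le\sum_{k\ge1:\ 0\le j-k\le r_j}\p(D_k)+2^{1-j}.$$
We divide by $r_j^2$ and sum over these $j$. For a fixed $k$, the sum of $r_j^{-2}$ over the $j$ such that $0\le j-k\le r_j$ is at most $1+\pi^2/6$. Since $r_j\le C\chi(p_j)$, the assumption forces $\sum_k\p(D_k)=\infty$, and Theorem \ref{test} applies.
\end{proof}

\subsection{Law of the iterated logarithm}

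\begin{thm}\label{LIL}
Under \eqref{H}, for each of the two signs,
$$\limsup_{t\to0}\frac{I^\pm(t,X(t))}{\log K^\pm(X(t))}=1\qquad\text{a.s.}$$
More precisely,
$$-1\le\limsup_{t\to0}\frac{I^\pm(t,X(t))-\log K^\pm(X(t))}{\log\log K^\pm(X(t))}\le4\qquad\text{a.s.}$$
\end{thm}

\begin{proof}
For $a\in\R$, let
$$\Gamma_a^\pm=\big\{(t,n):\ K^\pm(n)\ge3,\ \ I^\pm(t,n)>\log K^\pm(n)+a\log\log K^\pm(n)\big\}.$$
Then $\Gamma_a^+$ is an upper region and $\Gamma_a^-$ is a lower region. The laws of $T_n$ and $L_n$ are continuous, so $p_j=j^{-1}(\log j)^{-a}$ for large $j$. By Theorem \ref{onedim}, $V_{\Gamma_a^\pm}$ has probability $0$ if $a>4$ and probability $1$ if $a=-1$. Since $K^\pm(X(t))\to\infty$ as $t\to0$, both assertions follow.
\end{proof}

As $I^\pm$ are monotone in time, the theorem has the following consequence, which is the form used below. Suppose that
\begin{equation}\label{use}
I^-(b_n,n)/\log K^-(n)\to\gamma\qquad\big(\text{resp. } I^+(b_n,n)/\log K^+(n)\to\gamma\big),\qquad\gamma\in[0,\infty].
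\end{equation}
Then, almost surely, $T_n<b_n$ (resp.\ $L_n>b_n$) holds finitely often if $\gamma>1$ and infinitely often if $\gamma<1$.

\section{Application to the error in the law of large numbers}\label{sec5}

We now assume \eqref{A}, which implies \eqref{H} \cite{BMR13}. The elementary estimates we need are collected in Lemma \ref{tech}.

\subsection{The gradual regime}

For large $n$, put
$$\kappa:=\frac{1+l}{1-l},\qquad a_n:=\mu_n^2\sum_{k>n}\mu_k^{-2},\qquad w_n:=\log\log\mu_n,\qquad d_n:=\sqrt{a_nw_n}.$$

\begin{thm}\label{gradual}
Assume \eqref{A}, $w_n=o(a_n)$ and $d_n=o(n)$. Assume also that $\mu_{n+r_n}\sim\mu_n$ for every sequence of integers $r_n=O(d_n)$. Then, for each of the two signs,
$$\limsup_{t\to0}\frac{\pm\,(X(t)-v(t))}{d_{v(t)}}=\sqrt{2\kappa}\qquad\text{a.s.}$$
In particular, \eqref{RV} holds under \eqref{A} whenever $(\mu_n)$ varies regularly with index $\rho\ge1$.
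\end{thm}

\begin{proof}
The sequences $w_n$, $a_n$ and $d_n$ tend to infinity, with $w_n=o(d_n)$ and $d_n=o(a_n)$. In particular $\mu_{n+1}\sim\mu_n$, and Lemma \ref{tech}(iv) gives
\begin{equation}\label{sig}
\sigma_n^2\sim\kappa\,a_nm_n^2,\qquad \Var(\tau_n)/\sigma_n^2\sim1/a_n\to0.
\end{equation}
Thus $\sigma_{n+1}\sim\sigma_n$, so that $K^-(n)\asymp\log(1/\sigma_n)$. By \eqref{A} we have $c\mu_n^{-2}\le\sigma_n^2\le C\mu_n^{-1}$. Together with Lemma \ref{tech}(iii), this shows that $\log K^\pm(n)\sim w_n$.

For $y\in\R$, the number $\theta=y\sqrt{w_n}/\sigma_n$ is $o(\mu_n)$. Lemma \ref{tech}(ii) yields $w_n^{-1}\log\E(e^{\theta(T_n-t_n)})\to y^2/2$. By the G\"artner--Ellis theorem, for every $x>0$,
\begin{equation}\label{MD}
-\log\p\big(\pm(T_n-t_n)>x\sigma_n\sqrt{w_n}\big)\sim x^2w_n/2.
\end{equation}
Now take $b=t_n+x\sigma_n\sqrt{w_n}$, $y=x$ and $k=n-\lfloor d_n\rfloor$. We have $\theta=o(\mu_k)$, so $\E(e^{\theta T_k})<\infty$. Lemmas \ref{two}(i) and \ref{tech}(iii) give
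$$\p(T_n>b)\le\p(L_n>b)\le\E(e^{\theta(T_n-b)})+h(k,n)\le e^{-(x^2/2+o(1))w_n}+e^{-cd_n}.$$
Hence $I^+(b,n)\sim x^2w_n/2$. Using \eqref{use}, \eqref{sig} and \eqref{MD}, we obtain
\begin{equation}\label{TL}
\limsup_{n\to\infty}\frac{t_n-T_n}{m_nd_n}=\limsup_{n\to\infty}\frac{L_n-t_n}{m_nd_n}=\sqrt{2\kappa}\qquad\text{a.s.}
\end{equation}

It remains to pass from time to space. Fix $M>0$. Uniformly in $|r|\le Md_n$, we have $m_{n+r}\sim m_n$, and therefore $t_n-t_{n+r}=m_n(r+o(d_n))$. We also have $a_{n+r}\sim a_n$ because $d_n=o(a_n)$, and so $d_{n+r}\sim d_n$. If $X(t)=n$, then $T_n\le t<L_n$, and \eqref{TL} gives $t-t_n=O(m_nd_n)$. It follows that, as $t\to0$ and with $n=X(t)$,
$$X(t)-v(t)=\frac{t-t_n}{m_n}+o(d_n),\qquad d_{v(t)}\sim d_n.$$
The set of times spent at $n$ has infimum $T_n$ and supremum $L_n$, so \eqref{TL} gives the result.

In the regularly varying case, Karamata's theorem gives $a_n\sim n/(2\rho-1)$, and $w_n\sim\log\log n$. The assumptions then follow from the uniform convergence theorem \cite{BGT}.
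\end{proof}

For regularly varying rates, the test takes the classical closed form. The proof of this complement is a standard embedding argument for tail sums, cf.\ \cite{Barbour}.

\begin{prop}\label{KE}
Assume \eqref{A} and that $(\mu_n)$ varies regularly with index $\rho\ge1$. Let $(\psi_n)$ be positive and non-decreasing. Each of the events
$$\{T_n<t_n-\sigma_n\psi_n\text{ infinitely often}\},\qquad\{L_n>t_n+\sigma_n\psi_n\text{ infinitely often}\}$$
has probability $0$ or $1$ according as $\sum_nn^{-1}\psi_ne^{-\psi_n^2/2}$ converges or diverges.
\end{prop}

\begin{proof}
By \eqref{sig}, $\sigma_n^2\asymp n\mu_n^{-2}$ and $\log(\sigma_n^2/\sigma_{n+1}^2)\asymp1/n$. Lemma \ref{tech} and the Borel--Cantelli lemma show that a.s., for large $n$, we have $\tau_n\le C\log n/\mu_n$ and $L_n\le T_{n-\lfloor C\log n\rfloor}$. Hence $L_n-T_n=O(\sigma_nn^{-1/3})$ a.s.

By Skorokhod's theorem, we embed the variables $\tau_k-m_k$ in independent Brownian motions, at stopping times $\eta_k$ with $\E(\eta_k)=\Var(\tau_k)$ and $\E(\eta_k^2)\le C\mu_k^{-4}$. We concatenate the stopped paths by decreasing $k$ and continue with an independent Brownian motion. The result $W$ is a Brownian motion, being the limit of the finite concatenations. We may thus assume that $T_n-t_n=W(U_n)$, where $U_n=\sum_{k\ge n}\eta_k$.

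We have $\Var(U_n)\le C\sigma_n^4/n$. Kolmogorov's inequality along the powers of $2$ gives $U_n=\sigma_n^2(1+O(n^{-1/4}))$ a.s. Since $\log(1/\sigma_n)=O(\log n)$, L\'evy's modulus of continuity yields a.s.
$$\frac{T_n-t_n}{\sigma_n}=\frac{W(u)}{\sqrt u}+O(n^{-1/9}),\qquad\text{uniformly in }u\in(\sigma_{n+1}^2,\sigma_n^2].$$

We now use the Kolmogorov--Erd\H{o}s test (\cite{Revesz}, after time inversion). For a positive non-increasing $\phi$, the event that $W(u)>\sqrt u\,\phi(u)$ for arbitrarily small $u$ has probability $0$ or $1$ according as $\int_{0+}u^{-1}\phi(u)e^{-\phi(u)^2/2}du$ converges or diverges. Suppose first that $2\le\psi_n\le\log n$ for large $n$. We apply the test to $W$ and $-W$, with $\phi=\psi_n\pm1/\psi_n$ on $(\sigma_{n+1}^2,\sigma_n^2]$. Both integrals behave as the series of the statement, and the normalized errors above are $o(1/\psi_n)$. This proves the result in that case, and in particular for $\psi_n=2$ and $\psi_n=\log n$. The general case follows by considering $\min(\max(\psi_n,2),\log n)$.
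\end{proof}

\subsection{The fast regime}

Here the two sides of the envelope have different causes. The process gets ahead of $v$ through a run of short holding times, and it falls behind through a run of births. We use the convention $1/\infty=0$.

\begin{thm}\label{fast}
Assume \eqref{A} and $m_n/t_n\to\alpha\in(0,1]$, and put $\beta=-\log(1-\alpha)\in(0,\infty]$. Then a.s.
$$\liminf_{t\to0}\frac{X(t)-v(t)}{\sqrt{\log v(t)}}=-\sqrt{\frac2\beta},\qquad \limsup_{t\to0}\frac{X(t)-v(t)}{\log v(t)}=\frac1{\log(1/l)}.$$
If moreover $\sum_n\lambda_n/\mu_n<\infty$, as happens when $\lambda_n=O(n)$, then a.s.
$$\limsup_{t\to0}\frac{X(t)-v(t)}{\log\log v(t)}=\frac1\beta.$$
\end{thm}

\begin{proof}
We have $t_{n+1}/t_n\to e^{-\beta}$. By Lemma \ref{tech}(i), $t_n\asymp m_n\asymp1/\mu_{n+1}$ and $\sigma_n\asymp t_n$. Thus the blocks $B_j^-$ have bounded sizes, and $\log K^\pm(n)\sim\log n$. Since $T_n/t_n$ is a convex combination of the variables $\tau_k/m_k$, the same lemma and Jensen's inequality give, for large $n$,
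\begin{equation}\label{exptail}
\p(T_n>yt_n)\le Ce^{-cy},\qquad y\ge0.
\end{equation}

By the definition of $v$, we have $v(t)>n+r$ at some time when $X(t)=n$ if and only if $T_n<t_{n+r}$. Likewise, $v(t)\le n-r$ at some such time if and only if $L_n>t_{n-r}$. By Lemma \ref{logconc}(i) and the zero-one law, both $T_n\le t_n$ and $T_n\ge t_n$ occur infinitely often. So $X-v$ is non-positive, and also non-negative, at arbitrarily small times. When an announced constant is $0$, only one inequality therefore remains to be proved. We prove the three limits with $X(t)$ in the denominators. The first two imply $X(t)\sim v(t)$, and the statement follows.

\medskip\noindent\emph{First limit.} Let $r=\lfloor x\sqrt{\log n}\rfloor$ with $x>0$. If $T_n\le t_{n+r}$, then the first holding times of the pieces $n,\dots,n+r-1$ are all at most $t_{n+r}$. Hence
$$\p(T_n\le t_{n+r})\le\prod_{i=0}^{r-1}\frac{Ct_{n+r}}{t_{n+i}},\qquad\text{and so}\qquad\liminf_{n\to\infty}\frac{I^-(t_{n+r},n)}{r^2}\ge\frac\beta2.$$
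For the converse, suppose $\beta<\infty$. Fix $u$ such that $t_{k+u}\le t_k/4$ for large $k$, and put $y=t_{n+r}/(2(r+u))$. Markov's inequality gives $\p(T_{n+r+u}\le t_{n+r}/2)\ge1/2$. For large $k$, the first jump of the piece $k$ is a death with probability at least $1/2$, so $\p(\tau_k\le y)\ge c\min(1,y/t_k)$. By independence,
$$\p(T_n\le t_{n+r})\ge\frac12\prod_{i=0}^{r+u-1}c\min\Big(1,\frac y{t_{n+i}}\Big)=\exp\Big(-(\beta+o(1))\frac{r^2}2-O(r\log r)\Big).$$
Thus $I^-(t_{n+r},n)/\log n\to\beta x^2/2$, and we apply \eqref{use}.

\medskip\noindent\emph{Second limit.} Let $r=\lfloor x\log n\rfloor$, $\eps\in(0,1)$ and $k=n-r+\lfloor\eps r\rfloor$. The Markov property at $T_{n-r}$ and at $T_k$ gives
$$e^{-1}h(n-r,n)\le\p(L_n>t_{n-r})\le\p(T_k>t_{n-r})+h(k,n).$$
The ratio $t_{n-r}/t_k$ grows at least exponentially in $r$. By \eqref{exptail}, the first term on the right is therefore $o(e^{-Mr})$ for every $M$. Since $h(i,i+1)\to l$ and $\eps$ is arbitrary, $I^+(t_{n-r},n)/\log n\to x\log(1/l)$. We apply \eqref{use} again.

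\medskip\noindent\emph{Third limit.} If $\sum_n\lambda_n/\mu_n<\infty$, only finitely many pieces contain a birth, so $L_{n+1}=T_n$ for large $n$. Let $r=\lfloor x\log\log n\rfloor$. Then $\log(t_{n-r}/t_n)/\log\log n\to\beta x$. If $\beta x>1$, the probabilities $\p(T_n>t_{n-r})$ are summable by \eqref{exptail}. If $\beta x<1$, the independent events $\{\tau_n>t_{n-r}\}$ have probability at least $\exp(-Ct_{n-r}/t_n)\ge1/n$ for large $n$. The Borel--Cantelli lemmas complete the proof.
\end{proof}

\appendix

\section{Log-concave laws}

\begin{lem}\label{logconc}
Let $S$ have a log-concave density $f$ and variance $\sigma^2$.
\begin{enumerate}[{\normalfont(i)}]
\item We have $f\le1/\sigma$, $\p(S\ge\E S)\ge1/e$ and $\p(S\le\E S)\ge1/e$.
\item For $x\in\R$ and $g\ge0$, $\ \p(S>x-g)\ge\min\big(1/4,\ e^{g/(4\sigma)}\p(S>x)\big)$.
\item Let $I\ge4$ and $\p(S>b)\le e^{-I}$. There is an integer power $\theta$ of $1+1/I$, lying in $[1/(8\sigma),e^I/\sigma]$, such that $\E(e^{\theta(S-b)})\le e^2Ie^{-I}$.
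\end{enumerate}
\end{lem}

\begin{proof}
Point (i) is \cite[Lemmas 5.4 and 5.5]{LV}. The function $G(x)=-\log\p(S>x)$ is convex. Let $z'<z$ satisfy $\p(S>z')=3/4$ and $\p(S>z)=1/4$. Then $G(z)-G(z')=\log3$, and $z-z'\le4\sigma$ by Chebyshev's inequality. So the slope of $G$ is at least $1/(4\sigma)$ on $[z,\infty)$. Point (ii) follows by distinguishing the cases $x-g<z$ and $x-g\ge z$.

For (iii), let $x\le b$ satisfy $G(x)=I$, and put $\theta_*=G'(x)=e^If(x)$. By the above, $1/(4\sigma)\le\theta_*\le e^I/\sigma$. Convexity gives $G(y)\ge I+\theta_*(y-x)$ for all $y$. Hence $S-x$ is stochastically dominated by $(Z-I)/\theta_*$, where $Z$ is a standard exponential variable. Since $(1-1/I)/(1-2/I)>1+1/I$, some integer power of $1+1/I$ has the form $\theta=(1-\eta)\theta_*$ with $\eta\in[1/I,2/I]$. Then
\[\E(e^{\theta(S-b)})\le\E(e^{(1-\eta)(Z-I)})=\eta^{-1}e^{-(1-\eta)I}\le e^2Ie^{-I}.\qedhere\]
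\end{proof}

\section{Technical estimates}

\begin{lem}\label{tech}
Assume \eqref{A}.
\begin{enumerate}[{\normalfont(i)}]
\item For large $n$, $\E(e^{c\mu_{n+1}\tau_n})\le C$. Moreover, $m_n\asymp\mu_{n+1}^{-1}$ and $\Var(\tau_n)\asymp\mu_{n+1}^{-2}$.
\item For large $n$ and $|\theta|\le c\mu_n$, $\ \log\E(e^{\theta(T_n-t_n)})=\frac12\theta^2\sigma_n^2\big(1+O(|\theta|/\mu_n)\big)$.
\item We have $h(n,n+1)\to l$ and $K^+(n)\asymp K^-(n)$.
\item If $\mu_{n+1}\sim\mu_n$, then $\mu_nm_n\to1/(1-l)$ and $\mu_n^2\Var(\tau_n)\to(1+l)/(1-l)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For large $n$, the number of jumps in the piece $n$ is stochastically dominated by the passage time from $1$ to $0$ of a fixed simple random walk with negative drift. This time has an exponential moment. Given the jump chain, the holding times are independent exponential variables with rates at least $c\mu_{n+1}$. This proves the upper bounds. The lower bounds come from the first holding time, which is independent of the rest of the piece and has rate at most $2\mu_{n+1}$.

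(ii) For $k\ge n$ we have $\mu_{k+1}\ge c\mu_n$. By (i) and Taylor's formula,
$$\log\E(e^{\theta(\tau_k-m_k)})=\tfrac12\theta^2\Var(\tau_k)+O(|\theta|^3\mu_{k+1}^{-3})=\tfrac12\theta^2\Var(\tau_k)\big(1+O(|\theta|/\mu_n)\big),$$
and we sum over $k\geq n$.

(iii) In \eqref{hrec}, $A_n\to l/(1-l)$, so $h(n,n+1)\to l$. Hence there is $r\ge1$ such that $h(n,n+r)\le1/2$ for large $n$. If $j$ is large and $n_j^+\in B_i^-$, it follows that $n_{j+1}^+\le n^-_{i+r+1}$. Thus $K^+\le K^-\le CK^+$.

(iv) The variable $\mu_n\tau_n$ converges in law to the passage time from $1$ to $0$ of the walk which jumps up at rate $l$ and down at rate $1$. This is the busy period of the $M/M/1$ queue, which has mean $1/(1-l)$ and variance $(1+l)/(1-l)^3$. The moments converge by (i).
\end{proof}

\section{Examples}

\begin{example}
For Kingman's coalescent, $\lambda_n=0$ and $\mu_n=n(n-1)/2$ for $n\ge2$; the value of $\mu_1$ plays no role. Then $v(t)=\lceil2/t\rceil$ for small $t$, and \eqref{RV} reads
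$$\limsup_{t\to0}\frac{\pm\,(X(t)-2/t)}{\sqrt{t^{-1}\log\log(1/t)}}=\frac2{\sqrt3}\qquad\text{a.s.}$$
\end{example}

\begin{example}
Let $\mu_n=\exp(n^\gamma)$ with $0<\gamma<1$, and $\lambda_n/\mu_n\to l<1$. These rates lie between the two parts of \cite[Thm 4.1]{BMR13}. We have $a_n\sim n^{1-\gamma}/(2\gamma)$ and $w_n=\gamma\log n$, and Theorem \ref{gradual} gives
$$\limsup_{t\to0}\frac{\pm\,(X(t)-v(t))}{\sqrt{v(t)^{1-\gamma}\log v(t)}}=\sqrt{\frac{1+l}{1-l}}\qquad\text{a.s.}$$
\end{example}

\begin{example}\label{excrit}
Let $\lambda_n=\mu_n=2^n$. Then \eqref{H} holds, but \eqref{A} does not. We have $t_n=2^{1-n}$ and $h(k,n)=k/n$, and the law of $2^nT_n$ does not depend on $n$. Thus $K^-(n)=n$, whereas $K^+(n)=1+\lfloor\log_2n\rfloor$. For $x>0$, $k=\lfloor n/(\log n)^x\rfloor$ and large $n$,
$$\frac k{en}\le\p(L_n>t_k)\le\p(T_{2k}>t_k)+h(2k,n)\le2^{-k}+\frac{2k}n.$$
So $I^+(t_k,n)\sim x\log\log n$, and \eqref{use} gives
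$$\limsup_{t\to0}\frac{\log(X(t)/v(t))}{\log\log v(t)}=1\qquad\text{a.s.}$$
Theorem \ref{LIL} thus finds the envelope even when the strong law of large numbers fails.
\end{example}

\begin{example}\label{exgap}
In the setting of Proposition \ref{KE}, $(\sigma_n)$ varies regularly with a negative index, so $\sum_{n\in B_j^-}1/n\asymp1$. For large $j$ and $n\in B_j^-$, take $\psi_n^2=2\log j+3\log\log j$. Consider the lower region $\Gamma=\{t<t_n-\sigma_n\psi_n\}$. The series of Proposition \ref{KE} behaves as $\sum_j1/(j\log j)$, so $\p(V_\Gamma)=1$. On the other hand, Lemma \ref{tech}(ii) with $\theta=-\psi_n/\sigma_n$ gives $p_j\le Cj^{-1}(\log j)^{-3/2}$, which is summable.

Now keep in each block only one level at which $p_j$ is attained. This defines a lower region $\Gamma'$ with the same sequence $(p_j)$, and $\p(V_{\Gamma'})=0$ by the Borel--Cantelli lemma.
\end{example}

\end{document}
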